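\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homotopy of operator frame generators]
{A short proof of the homotopy theorem for operator frame generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal, Larson and Zhang proved that the operator frame generators of a unitary
representation of a discrete group form a norm path-connected set if their
range space is finite dimensional, or if the von Neumann algebra of the group
has no minimal projections. We give a short, self-contained proof. In infinite
multiplicity, their decomposition of the algebra and the resulting case
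analysis are replaced by one explicit path, which joins a generator $A$ to $VA$
for any isometry $V$ of the range space. We also prove the converse part of
their theorem, which needs a correction when it is read for a single
representation: connectedness fails exactly when the group is finite and the
representation space and the range space have the same infinite dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Many useful frames arise by letting a group act on one or several vectors, and
it is natural to ask whether one choice of these vectors can be deformed into
any other. For a single vector this was answered by Han and Larson
\cite[Theorem 6.17]{HL00}. The Parseval frame vectors of a representation
$(G,\pi,H)$ form one orbit of the unitary group of $\pi(G)''$, and so they form
a path-connected set.

Kaftal, Larson and Zhang \cite{KLZ09} replaced the vector by an operator
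$A\in B(H,H_o)$, where $H_o$ is an auxiliary Hilbert space. (The resulting
operator-valued frames are also known as g-frames \cite{wS06}.) Their main
result \cite[Theorem 8.1]{KLZ09} concerns the set $\mathscr F_G$ of all such
generators, assumed nonempty and equipped with the operator norm. It asserts
that $\mathscr F_G$ is path connected if $\dim H_o<\infty$, and that for
$\dim H_o=\infty$ it is path connected if and only if the von Neumann algebra
$\mathscr R(G)$ of the right regular representation is diffuse, i.e., has no
minimal projections. Other parts of their theory have since received more
elementary treatments \cite{HLMT11,bM10}, and the theorem is recalled in
\cite{kK22}, but we know of no proof of it besides the original one.

The difficult case is that of a diffuse algebra and $\dim H_o=\infty$. In
\cite{KLZ09} the generators are parametrized by partial isometries, and the
center of $\mathscr R(G)$ is split into a diffuse and an atomic part. The
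atomic part is split again into three, according to the sizes of certain
projections. The last of these cases is handled by matching traces in type
$II_\infty$ factors and constructing a path out of Cuntz isometries.

None of these steps is needed. Write $A\sim B$ if $A$ and $B$ are joined by a
norm continuous path in $\mathscr F_G$, and take isometries $V_1,V_2$ of $H_o$
with orthogonal ranges. We show that any two generators satisfy
\[
A\ \sim\ V_1A\ \sim\ V_2B\ \sim\ B .
\]
The middle path is a line segment. The outer ones come from the isometries
\begin{equation}\label{e:intro}
E_t^\perp\otimes I_o+E_t\otimes V_i,\qquad 0\le t\le 1,
\end{equation}
where the projections $E_t\in\mathscr R(G)$ increase continuously from $0$ to
$I$.

The ``only if'' assertion requires some care. If $G$ is trivial, $H=\mathbb C$
and $H_o=\ell^2$, then $\mathscr F_G=\ell^2\setminus\{0\}$ is path connected,
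although $\mathscr R(G)=\mathbb C$ is not diffuse. So the assertion cannot hold
for each individual representation. The argument in \cite{KLZ09} shows that if
$\mathscr R(G)$ is not diffuse, then connectedness fails for \emph{some}
representation. We recover this and determine exactly for which representations
it fails.

Our proof owes two ideas to \cite{KLZ09}. The first is that the trace turns
strong continuity in $\mathscr R(G)$ into norm continuity of generators
\cite[Lemmas 8.3 and 8.4]{KLZ09}. The second is the ``direct path'' (a term
from \cite{AILP03}) used there when the center is diffuse, which passes from
one generator to another along a family of \emph{central} projections. What we
add is that the projections need not be central when the endpoints are $A$ and
$VA$, and that such endpoints suffice. Deforming operators along a continuous
family of projections goes back at least to Dixmier and Douady \cite{DD63}.
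Moving two points into orthogonal subspaces before joining them is the familiar
way to contract the sphere of $\ell^2$.

In Section \ref{S:gen} we recall the definitions and prove the elementary facts
that we need about analysis operators and about $\mathscr R(G)$. In Section
\ref{S:homot} we state and prove the theorem, and then read off two
consequences for Parseval generators. No result of \cite{KLZ09} is used.

Finally, all Hilbert spaces are complex and nonzero, and $\dim$ denotes the
cardinality of an orthonormal basis. We assume neither that the spaces are
separable nor that $G$ is countable.

\section{Generators and the group algebra}\label{S:gen}

Let $G$ be a discrete group, $\{\chi_g\}_{g\in G}$ the standard basis of
$\ell^2(G)$, and $\lambda$ the left regular representation. Let $I_o$ be the
identity of $H_o$ and put $H_G:=\ell^2(G)\otimes H_o$. For $\xi\in\ell^2(G)$
define $L_\xi:H_o\to H_G$ by $L_\xi h:=\xi\otimes h$, so that
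$\|L_\xi\|=\|\xi\|$. We abbreviate $L_{\chi_g}$ to $L_g$.

\begin{definition}\label{D:gen}
Let $(G,\pi,H)$ be a unitary representation. An operator $A\in B(H,H_o)$ is an
\emph{operator frame generator} if there are $a,b>0$ such that
\[
a\|x\|^2\le\sum_{g\in G}\|A\pi_{g^{-1}}x\|^2\le b\|x\|^2
\qquad\text{for all }x\in H.
\]
It is \emph{Parseval} if one can take $a=b=1$. The set of all operator frame
generators in $B(H,H_o)$ is denoted by $\mathscr F_G$.
\end{definition}

\subsection*{Analysis operators}
Definition \ref{D:gen} says that the \emph{analysis operator}
\[
\theta_A:H\to H_G,\qquad
\theta_Ax:=\sum_{g\in G}\chi_g\otimes A\pi_{g^{-1}}x,
\]
is bounded and bounded below. The \emph{frame operator}
$S_A:=\theta_A^*\theta_A$ is then invertible. If $V\in B(H_o)$ is an isometry
and $X\in\pi(G)'$ is invertible, then clearly $VA$ and $AX$ are generators,
with
\[
\theta_{VA}=(I\otimes V)\theta_A,\qquad \theta_{AX}=\theta_AX .
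\]
Call $T\in B(H,H_G)$ an \emph{intertwiner} if
$T\pi_g=(\lambda_g\otimes I_o)T$ for all $g\in G$. The following description of
the generators is standard (cf.\ \cite[Lemma 6.4, Theorem 7.1]{KLZ09}).

\begin{lemma}\label{L:int}
The map $A\mapsto\theta_A$ is a bijection from $\mathscr F_G$ onto the set of
intertwiners that are bounded below. Its inverse is $T\mapsto L_e^*T$.
\end{lemma}

\begin{proof}
We have $L_g^*(\lambda_k\otimes I_o)=L_{k^{-1}g}^*$ and
$L_g^*\theta_A=A\pi_{g^{-1}}$ for all $g,k\in G$. Hence $L_e^*\theta_A=A$ and
$L_g^*\theta_A\pi_k=A\pi_{g^{-1}k}=L_g^*(\lambda_k\otimes I_o)\theta_A$, so
$\theta_A$ is an intertwiner. Conversely, an intertwiner $T$ satisfies
$L_g^*T=(L_e^*T)\pi_{g^{-1}}$, so it is the analysis operator of $L_e^*T$.
\end{proof}

In particular, $\theta_A^*\theta_B\in\pi(G)'$ for all $A,B\in\mathscr F_G$, and
$AS_A^{-1/2}$ is a Parseval generator.

\subsection*{The algebra $\mathscr R(G)$}
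Recall that $\mathscr R(G)$ is the commutant of $\lambda(G)$ and that
$\tau(X):=(X\chi_e,\chi_e)$ is a faithful normal trace on it. Apart from this,
we use the following textbook facts \cite[Chapters 5 and 6]{KR} about a von
Neumann algebra $\mathscr M$ with a faithful finite trace.
\begin{enumerate}
\item[(a)] Every $X\in\mathscr M$ can be written $X=U|X|$ with $U\in\mathscr M$
unitary, and every unitary of $\mathscr M$ is $e^{iK}$ for some
$K=K^*\in\mathscr M$.
\item[(b)] If $Z$ is the central support of a minimal projection of
$\mathscr M$, then $Z\mathscr M$ is a finite type $I$ factor, hence finite
dimensional.
\end{enumerate}
The next lemma is also well known; we include the proof.

\begin{lemma}\label{L:diffuse}
The algebra $\mathscr R(G)$ is diffuse if and only if $G$ is infinite. In that
case it contains an increasing family of projections $\{E_t\}_{0\le t\le1}$
with $\tau(E_t)=t$. In particular, $E_0=0$ and $E_1=I$.
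\end{lemma}

\begin{proof}
If $G$ is finite, then $\mathscr R(G)$ is finite dimensional and so has minimal
projections. Conversely, let $Z$ be the central support of a minimal
projection. By (b), the dense subspace $Z\mathscr R(G)\chi_e$ of $Z\ell^2(G)$
is finite dimensional. As $Z$ commutes with $\lambda$, we get
$|G|\,\tau(Z)=\sum_g\|Z\chi_g\|^2=\operatorname{rank}Z<\infty$, and $G$ is
finite.

Now let $\mathscr R(G)$ be diffuse, and fix a maximal chain $\mathscr C$ of
projections in it. Put
\[
E_t:=\sup\{P\in\mathscr C\mid\tau(P)\le t\},\qquad
E_t':=\inf\{P\in\mathscr C\mid\tau(P)\ge t\}.
\]
Since $\tau$ is faithful and normal, $E_t\le E_t'$ and
$\tau(E_t)\le t\le\tau(E_t')$. A projection strictly between $E_t$ and $E_t'$
would enlarge $\mathscr C$, so $E_t'-E_t$ is zero or minimal. Thus it is zero,
and $\tau(E_t)=t$.
\end{proof}

\section{Paths of operator frame generators}\label{S:homot}

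This section is devoted to the following form of \cite[Theorem 8.1]{KLZ09}.

\begin{theorem}\label{T:main}
Let $(G,\pi,H)$ be a unitary representation of a discrete group for which
$\mathscr F_G\subset B(H,H_o)$ is nonempty. Give $\mathscr F_G$ the norm
topology.
\begin{enumerate}
\item[(i)] If $\dim H_o<\infty$, then $\mathscr F_G$ is path connected.
\item[(ii)] If $\dim H_o=\infty$ and $\mathscr R(G)$ is diffuse, then
$\mathscr F_G$ is path connected.
\item[(iii)] If $\dim H_o=\infty$ and $\mathscr R(G)$ is not diffuse, then
$\mathscr F_G$ is path connected if and only if $\dim H<\dim H_o$.
\end{enumerate}
\end{theorem}

Thus for $\dim H_o=\infty$ the equivalence ``$\mathscr F_G$ is path connected
if and only if $\mathscr R(G)$ is diffuse'' holds for every representation with
$\dim H\ge\dim H_o$ that has a generator. One of these is $\lambda\otimes I_o$,
with generator $L_e^*$. Consequently $\mathscr R(G)$ is diffuse if and only if
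all the nonempty sets $\mathscr F_G$ are path connected.

To join two generators, we move them until the segment between them consists of
generators. The first lemma says when this happens.

\begin{lemma}\label{L:segment}
If $A,B\in\mathscr F_G$ and $\theta_A^*\theta_B\ge0$, then $A\sim B$. This
applies in particular if $A$ and $B$ have orthogonal ranges.
\end{lemma}

\begin{proof}
For $0\le t\le1$ the intertwiner $T_t:=(1-t)\theta_A+t\theta_B$ is bounded
below, because
\[
\|T_tx\|^2\ge(1-t)^2\|\theta_Ax\|^2+t^2\|\theta_Bx\|^2 .
\]
So $L_e^*T_t=(1-t)A+tB\in\mathscr F_G$ by Lemma \ref{L:int}. If $A$ and $B$
have orthogonal ranges, then so do $\theta_A$ and $\theta_B$, i.e.,
$\theta_A^*\theta_B=0$.
\end{proof}

The second lemma is the key step.

\begin{lemma}\label{L:key}
If $\mathscr R(G)$ is diffuse, then $A\sim VA$ for every $A\in\mathscr F_G$ and
every isometry $V\in B(H_o)$.
\end{lemma}

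\begin{proof}
With $E_t$ as in Lemma \ref{L:diffuse}, set
\[
W_t:=E_t^\perp\otimes I_o+E_t\otimes V .
\]
Then $W_t^*W_t=E_t^\perp\otimes I_o+E_t\otimes V^*V=I\otimes I_o$, and $W_t$
commutes with $\lambda\otimes I_o$. So $W_t\theta_A$ is an intertwiner that is
bounded below, and by Lemma \ref{L:int}
\begin{equation}\label{e:path}
A(t):=L_e^*W_t\theta_A=A+(V-I_o)L_{E_t\chi_e}^*\theta_A
\end{equation}
belongs to $\mathscr F_G$. We have $A(0)=A$ and $A(1)=VA$. For $s\le t$,
$\|E_t\chi_e-E_s\chi_e\|^2=\tau(E_t-E_s)=t-s$, and therefore
\[
\|A(t)-A(s)\|\le2\,\|\theta_A\|\sqrt{t-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $A,B\in\mathscr F_G$.

(i) The operator $W:=\theta_AS_A^{-1/2}$ is an isometric intertwiner. So
$X\mapsto WXW^*$ embeds $\pi(G)'$ in $\mathscr R(G)\otimes B(H_o)$, and
$\pi(G)'$ inherits the faithful finite trace $\tau\otimes\operatorname{tr}$.
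By (a), $\theta_A^*\theta_B=U|\theta_A^*\theta_B|$ with $U=e^{iK}$ and
$K=K^*\in\pi(G)'$. The path $Ae^{itK}$ shows that $A\sim AU$. Since
$\theta_{AU}^*\theta_B=U^*\theta_A^*\theta_B\ge0$, Lemma \ref{L:segment} gives
$AU\sim B$.

(ii) Choose isometries $V_1,V_2\in B(H_o)$ with orthogonal ranges. By Lemmas
\ref{L:key} and \ref{L:segment}, $A\sim V_1A\sim V_2B\sim B$.

(iii) Here $G$ is finite by Lemma \ref{L:diffuse}. As $\theta_A$ is bounded
below, $\dim H\le\dim H_G=\dim H_o$.

Suppose that $\dim H<\dim H_o$. The closure of $AH+BH$ has dimension at most
$2\dim H<\dim H_o$, so there is an isometry $V$ of $H_o$ onto its orthogonal
complement. Then $A\sim VA\sim B$ by Lemma \ref{L:segment}.

Suppose that $\dim H=\dim H_o$. For an irreducible representation $\sigma$ of
$G$, let $H^\sigma$ and $H_G^\sigma=\ell^2(G)^\sigma\otimes H_o$ be the
$\sigma$-isotypic components of $H$ and $H_G$. Every intertwiner maps
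$H^\sigma$ into $H_G^\sigma$. Since $G$ has finitely many irreducible
representations, we can fix $\sigma$ with $\dim H^\sigma=\dim H_o$. Then
$H^\sigma$ and $H_G^\sigma$ both consist of $\dim H_o$ copies of $\sigma$, so
there is an equivariant unitary between them. Replace $\theta_A$ on $H^\sigma$
by this unitary, leaving it unchanged on the other components. By Lemma
\ref{L:int} we may thus assume that $\theta_AH^\sigma=H_G^\sigma$. If
$V\in B(H_o)$ is a nonunitary isometry, then
$\theta_{VA}H^\sigma=\ell^2(G)^\sigma\otimes VH_o\ne H_G^\sigma$.

For $C\in\mathscr F_G$ let $T_C:H^\sigma\to H_G^\sigma$ be the restriction of
$\theta_C$. It depends norm continuously on $C$ because $G$ is finite, and
hence so does its range projection $Q_C=T_C(T_C^*T_C)^{-1}T_C^*\in
B(H_G^\sigma)$. The continuous function $C\mapsto\|I-Q_C\|$ takes only the
values $0$ and $1$. It equals $0$ at $A$ and $1$ at $VA$, so $\mathscr F_G$ is
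not connected.
\end{proof}

\begin{remark}
The path $W_t$ is not norm continuous unless $V=I_o$; it is $L_e^*$ that makes
$A(t)$ continuous. For $G=\mathbb Z$, identify $H_G$ with $L^2(\mathbb T,H_o)$.
Then one can take for $W_t$ the operator that applies $V$ on an arc of measure
$t$ and does nothing elsewhere, while $L_e^*$ is integration over $\mathbb T$.
\end{remark}

The argument in \cite{KLZ09} also joins Parseval generators through Parseval
generators. Our paths give this as well, and a little more.

\begin{corollary}\label{C:Pars}
Let $\mathscr P_G$ be the set of Parseval generators in
$\mathscr F_G\ne\emptyset$.
\begin{enumerate}
\item[(i)] $\mathscr P_G$ is path connected if and only if $\mathscr F_G$ is.
\item[(ii)] If $G$ is infinite and $\dim H_o=\infty$, then $\mathscr P_G$ is
contractible in the norm topology.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Along each path $C(t)$ used above, the frame operator $S_{C(t)}$ is norm
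continuous. Indeed, it is constant along \eqref{e:path}, polynomial in $t$
along a segment, and equal to $e^{-itK}S_Ae^{itK}$ along $Ae^{itK}$. So
$C(t)S_{C(t)}^{-1/2}$ is a path in $\mathscr P_G$, with the same endpoints if
those are Parseval. In the disconnected case, $Q_C$ does not change when $C$ is
replaced by $CS_C^{-1/2}$, so $\|I-Q_C\|$ takes both values on $\mathscr P_G$.

(ii) For finitely supported $\xi$, the operator
$L_\xi^*\theta_A=\sum_g\overline{\xi(g)}A\pi_{g^{-1}}$ is norm continuous in
$A$. Moreover, $\|L_\xi^*\theta_A-L_\eta^*\theta_A\|\le\|\xi-\eta\|$ for all
$\xi,\eta\in\ell^2(G)$ and $A\in\mathscr P_G$. Hence
$(\xi,A)\mapsto L_\xi^*\theta_A$ is continuous on
$\ell^2(G)\times\mathscr P_G$. Take $V_1,V_2$ as above and fix
$B\in\mathscr P_G$. Then \eqref{e:path} with $V=V_1$ is a homotopy in
$\mathscr P_G$ from the identity map to $A\mapsto V_1A$, and
$\sqrt{1-t}\,V_1A+\sqrt t\,V_2B$ is a homotopy in $\mathscr P_G$ from that map
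to a constant.
\end{proof}

\end{document}
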